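\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\title[Counting essential surfaces by averaging]{Counting essential surfaces in a hyperbolic 3-manifold by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lackenby and Tsvietkova showed that a finite-volume hyperbolic 3-manifold $M$ contains at most $(c_1\vol(M))^{c_2|\chi|}$ essential surfaces with Euler characteristic at least $\chi$, up to isotopy. We give a short proof, which applies Crofton's formula to a random Delaunay decomposition. It needs neither thick triangulations nor curvature estimates.
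\end{abstract}

\maketitle

\section{Introduction}

A finite-volume hyperbolic 3-manifold has only finitely many isotopy classes of essential surfaces of each Euler characteristic. Lackenby and Tsvietkova \cite{LT} recently found a bound for this number in which the manifold enters only through its volume. The purpose of this paper is to give a simpler proof of their theorem.

Throughout, $M$ is a complete orientable hyperbolic 3-manifold of finite volume, and $\overline M$ is the compact manifold with interior $M$. An \emph{essential surface} is a compact orientable surface properly embedded in $\overline M$ that is incompressible and boundary-incompressible, and has no spherical or boundary-parallel component. It may be disconnected and may have boundary. As $M$ is hyperbolic, each component has negative Euler characteristic.

\begin{theorem}[Lackenby--Tsvietkova]\label{Thm:Main}
There are universal constants $c_1$ and $c_2$ such that every orientable finite-volume hyperbolic 3-manifold $M$, closed or cusped, has at most $(c_1\vol(M))^{c_2|\chi|}$ isotopy classes of essential surfaces with Euler characteristic at least $\chi$.
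\end{theorem}

Most of \cite{LT} is devoted to building a triangulation that, up to perturbation, suits every stable minimal surface. Our main observation is that a count needs much less. Given finitely many surfaces, it is enough to find a cell decomposition that suits \emph{half} of them, and averaging provides one.

\subsection{Related work}

Polynomial bounds for alternating link complements were obtained earlier by Hass, Thompson and Tsvietkova \cite{HTT}. The growth of the count in a fixed manifold was studied by Dunfield, Garoufalidis and Rubinstein \cite{DGR}.

We keep the general plan of \cite{LT}: pass to minimal surfaces, use area to bound their complexity in the thick part, and record annuli in the thin part by brackets. We quote the same classical existence and isotopy theorems, but use no result proved in \cite{LT}. In particular, we do without Breslin's thick triangulations and their refinement \cite[Section~3 and Appendix]{LT}, Schoen's curvature estimate and its consequences \cite[Section~6]{LT}, and quantitative transversality \cite[Sections~7 and~8]{LT}.

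The tools that replace these are well known. Decomposing the thick part by means of a net is due to J{\o}rgensen and Thurston \cite[Chapter~5]{Thurston}. Averaging to put a surface in good position with respect to a skeleton is the idea behind the deformation theorem of Federer and Fleming \cite{FF}. Hoffoss and Maher \cite{HM} compared area with combinatorial complexity in Voronoi decompositions of hyperbolic 3-manifolds, for surfaces that approximate a given one but need not be isotopic to it. Geodesic arcs between random points of small disjoint balls are used alongside Delaunay triangulations, for another purpose, by Gekhtman, Lazarovich, Levit and Nachmias \cite{GLLN}.

\section{Overview of the proof}

In Section~\ref{Sec:Decompose}, we take a net in $M$, move its points slightly, and form the Delaunay decomposition. The cells that meet the thick part make up a complex $W$ with $O(\vol(M))$ edges. These cells are small and convex, but may be arbitrarily flat. We make no attempt to fit $W$ to the boundary of the thick part.

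In Section~\ref{Sec:Minimal}, we recall that a connected essential surface is represented by a minimal surface of area at most $2\pi|\chi|$. In Section~\ref{Sec:Convexity}, the maximum principle shows that such a surface meets each 3-cell in discs, and meets the boundary of the thin part in $O(|\chi|)$ homotopically non-trivial curves.

In Section~\ref{Sec:Averaging}, we move the points of the net at random. By Crofton's formula, the expected number of intersections between a surface and the edges of $W$ is at most a constant times its area. So, for some choice of $W$, half of the surfaces in a given finite family meet the edges $O(|\chi|)$ times.

The count is in Section~\ref{Sec:Conclusion}. There are $O(\vol(M))^{O(|\chi|)}$ ways to distribute these intersections among the edges. After that, $O(|\chi|)$ brackets determine the surface.

\section{Decomposing the thick part of the 3-manifold}\label{Sec:Decompose}

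\subsection{Thick and thin parts}

The Margulis lemma \cite[Chapter~5]{Thurston} gives a universal $r>0$ and a decomposition $M=N\cup Q$ of the following kind. The \emph{thin part} $Q$ is a finite, possibly empty, disjoint union of closed embedded horoball cusp neighbourhoods and closed embedded tubes about closed geodesics. The \emph{thick part} $N=\mathrm{cl}(M-Q)$ is compact and non-empty, and the injectivity radius of $M$ exceeds $20r$ at each of its points. All this remains true when $Q$ is slightly enlarged. So, by Sard's theorem, we may take $\partial N$ to be transverse to any given finite family of surfaces.

Each component of the preimage of $Q$ in $\HH$ is a horoball or a metric neighbourhood of a geodesic, and hence is convex. A non-trivial covering transformation preserves at most one of these components, since it has only one parabolic fixed point or axis.

\subsection{Delaunay decompositions}

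Let $X$ be a maximal subset of $M$ whose points are at least $2r$ apart. The open balls $B(x,r)$, for $x\in X$, are disjoint, and the balls $B(x,2r)$ cover $M$. Let $X_0=\{x\in X: d(x,N)<7r\}$. A \emph{perturbation} is a choice of a point $x'\in B(x,r)$ for each $x\in X_0$. For the other points of $X$, we set $x'=x$.

Given a perturbation, let $Y\subset\HH$ be the preimage of $\{x':x\in X\}$. It is locally finite and meets every open ball of radius $3r$. Consider the convex hulls of the non-empty sets $Y\cap\partial B$, where $B$ is an open ball disjoint from $Y$. These are the cells of the \emph{Delaunay decomposition}, a locally finite $\pi_1(M)$-invariant polyhedral complex with vertex set $Y$ and union $\HH$. (See \cite[Theorem~6.23]{DeBlois}; the horospherical cells allowed there do not occur, since $Y$ meets every open horoball.) Each cell has diameter less than $6r$.

Project this decomposition to $M$, and let $W$ be the finite subcomplex made up of the closed 3-cells that meet $N$. Then $N$ lies in the interior of $W$, each closed cell of $W$ is embedded in $M$, and each vertex of $W$ is $x'$ for some $x\in X_0$. We refer to 2-cells as \emph{faces}.

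Let $v$ and $Dv$ be the volumes of the balls of radius $r$ and $9r$ in $\HH$. Thus $v$ and $D$ are universal constants.

\begin{lemma}\label{Lem:Size}
Each edge of $W$ lies in at most $D$ faces of $W$. The number $E$ of edges of $W$ satisfies $E+1\le D\vol(M)/v$.
\end{lemma}

\begin{proof}
The injectivity radius exceeds $13r$ on $X_0$. So the disjoint balls $B(x,r)$, for $x\in X_0$, have volume $v$, and $1\le|X_0|\le\vol(M)/v$. For the same reason, an edge of $W$ is determined by its endpoints. If an edge joins $x'$ to $y'$, then $B(y,r)\subset B(x,9r)$. Hence at most $D-1$ edges of $W$ meet at any vertex, which gives $E+1\le D|X_0|$. Finally, a face containing an edge $e$ is determined by its other edge at a chosen endpoint of $e$.
\end{proof}

\section{Minimal surfaces}\label{Sec:Minimal}

We call two surfaces in $M$ \emph{properly homotopic} if the inclusion of the first is properly homotopic to a homeomorphism onto the second. We use the following published results.

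\begin{theorem}\label{Thm:Classical}
Let $F$ and $F'$ be connected essential surfaces.
\begin{enumerate}
\item The inclusion of $\mathrm{int}(F)$ in $M$ is properly homotopic to a minimal immersion that is either an embedding or the orientable double cover of an embedded non-orientable surface.
\item If $\mathrm{int}(F)$ and $\mathrm{int}(F')$ are properly homotopic, then $F$ and $F'$ are isotopic.
\item A properly immersed minimal surface $G$ of finite topological type in $M$ has total curvature $2\pi\chi(G)$.
\end{enumerate}
\end{theorem}

Part (1) is due to Freedman, Hass and Scott \cite[Theorems~1.1 and~5.1]{FHS} for closed $M$, and to Ruberman \cite[Corollary~3.12 and Theorem~3.16]{Ruberman} in general. Part (2) is due to Waldhausen \cite[Corollary~5.5]{Waldhausen} and Johannson \cite[Proposition~19.1]{Johannson}. Part (3) is the Gauss--Bonnet theorem when $G$ is closed, and otherwise is \cite[Theorem~1.1]{CHR}.

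For an integer $k\ge1$, let $\calM_k$ be the set of connected, properly embedded, $\pi_1$-injective minimal surfaces $G\subset M$ of finite type, orientable or not, with $-k\le\chi(G)<0$. A minimal surface in $M$ has curvature at most $-1$, so (3) gives
\begin{equation}\label{Eq:Area}
\area(G)\le2\pi k\qquad\text{for all }G\in\calM_k.
\end{equation}

If $\chi(F)\ge-k$, then the image $G$ of the immersion in (1) lies in $\calM_k$. (When $G$ is non-orientable, the kernel of $\pi_1(G)\to\pi_1(M)$ has order at most two, and $\pi_1(G)$ is torsion-free.) By (2), the proper homotopy class of $G$ determines the isotopy class of $F$. Our main task is therefore to count the proper homotopy classes in $\calM_k$.

\section{Consequences of convexity}\label{Sec:Convexity}

Apart from \eqref{Eq:Area}, we use minimality only through the standard convex hull property.

\begin{lemma}\label{Lem:Hull}
Let $C\subset\HH$ be closed and convex. The restriction of $d(\cdot,C)$ to a minimal surface has no positive local maximum at an interior point. In particular, a compact minimal disc with boundary in $C$ lies in $C$.
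\end{lemma}

\begin{proof}
Suppose that $p$ is such a maximum, and let $q$ be the point of $C$ nearest to $p$. The plane through $q$ orthogonal to $[p,q]$ separates $p$ from $C$. Let $h$ be the hyperbolic sine of the signed distance from this plane, with $h(p)>0$. Then $h\le\sinh d(\cdot,C)$, with equality at $p$, and so $h$ also has a local maximum on the surface at $p$. But the Hessian of $h$ in $\HH$ is $h$ times the metric. So its Laplacian on a minimal surface is $2h$, which is positive at $p$. This is a contradiction.
\end{proof}

For $G\in\calM_k$, let $\tilde G$ be its preimage in $\HH$. Since $G$ is $\pi_1$-injective, each component of $\tilde G$ is a topological plane. We say that $G$ is \emph{transverse to $W$} if it misses the vertices and is transverse to the edges and faces.

\begin{lemma}\label{Lem:Discs}
If $G\in\calM_k$ is transverse to $W$, then it meets each face of $W$ in arcs and each 3-cell of $W$ in discs.
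\end{lemma}

\begin{proof}
Lift the face or 3-cell to a convex set $C\subset\HH$. Any simple closed curve in $\tilde G\cap C$ bounds a disc in $\tilde G$, which lies in $C$ by Lemma~\ref{Lem:Hull}. For a face, this contradicts transversality, so there are no such curves. For a 3-cell, it shows that each component of $\tilde G\cap C$, being a compact subsurface of a plane, is a disc.
\end{proof}

We call a loop \emph{trivial} if it is null-homotopic in $M$.

\begin{lemma}\label{Lem:Curves}
Let $G\in\calM_k$ be transverse to $\partial N$, and let $S=G\cap N$. Then
\begin{enumerate}
\item $S$ is non-empty, and each of its components contains a non-trivial loop;
\item at most $6k$ curves of $\partial S$ are non-trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\pi_1(G)$ is non-abelian, $G$ does not lie in $Q$. A trivial curve of $\partial S$ bounds a disc in $G$. Lifting this disc and applying Lemma~\ref{Lem:Hull}, we see that it lies in $Q$. So if a component of $S$ contained only trivial loops, $G$ would consist of that component with discs attached, and $\pi_1(G)$ would be trivial.

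(2) Suppose that two non-trivial curves of $\partial S$ bound an annulus $A$ in $G$. It lifts to a strip on which a non-trivial covering transformation $g$ acts cocompactly. Each boundary line of the strip lies in a $g$-invariant component of the preimage of $Q$, so both lie in the same component $C$. The function $d(\cdot,C)$ is $g$-invariant, and so has a maximum on the strip. This maximum is zero by Lemma~\ref{Lem:Hull}, and hence $A\subset Q$. By transversality, no curve of $\partial S$ lies in the interior of $A$. Therefore no three non-trivial curves of $\partial S$ are parallel in $G$.

It remains to recall that disjoint non-trivial two-sided curves in $G$ form at most $3k$ parallelism classes. Indeed, cut $G$ along one curve from each class. No piece is a disc, each curve borders a piece $P$ with $\chi(P)<0$, and such a piece has at most $3|\chi(P)|$ boundary curves.
\end{proof}

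\section{Choosing the decomposition at random}\label{Sec:Averaging}

The \emph{weight} of a surface transverse to $W$ is the number of points in which it meets the edges of $W$.

\begin{proposition}\label{Prop:Half}
There is a universal constant $\kappa\ge1$ such that, for any finite $\calG\subset\calM_k$, some perturbation makes every surface in $\calG$ transverse to $W$ and gives at least half of them weight at most $\kappa k$.
\end{proposition}

\begin{proof}
Choose the points $x'\in B(x,r)$, for $x\in X_0$, independently and uniformly with respect to volume. Fix $G\in\calG$.

The points of $\tilde G$, the geodesics tangent to $\tilde G$ and the planes tangent to $\tilde G$ form families of dimension at most $2$, $3$ and $2$, in spaces of dimension $3$, $4$ and $3$. So these families have measure zero. Each vertex, edge or face of $W$ lifts into the span of one, two or three independent random points, taken from a countable collection. Hence $G$ is almost surely transverse to $W$.

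We now use Crofton's formula (see \cite{Santalo}) in the form
\begin{equation}\label{Eq:Crofton}
\int_{T^1M}\#\{t\in[0,\ell]:\exp_p(tu)\in G\}\,du\,dp=2\pi\ell\area(G).
\end{equation}
This is the area formula for the map $T^1M|_G\times[0,\ell]\to T^1M$ given by the backward geodesic flow. As the flow preserves $du\,dp$, the Jacobian is $|\cos\theta|$, where $\theta$ is the angle between the unit vector and the normal to $G$. The integral of $|\cos\theta|$ over the unit sphere is $2\pi$.

Let $U$ be the union of the balls $B(x,r)$, for $x\in X_0$. If $p,q\in U$ and $d(p,q)<6r$, let $i_G(p,q)$ be the number of times that the unique shortest geodesic from $p$ to $q$ meets $G$. Otherwise, set $i_G(p,q)=0$. The weight of $G$ is at most
\[
I_G=\sum_{x,y\in X_0,\ x\ne y} i_G(x',y').
\]
Since the balls are disjoint, the expected value of $I_G$ is at most
\[
\frac1{v^2}\int_U\int_U i_G(p,q)\,dq\,dp\ \le\ \frac{2\pi\area(G)}{v^2}\int_0^{6r}\ell\sinh^2\ell\,d\ell .
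\]
Here we wrote $q=\exp_p(\ell u)$, so that $dq=\sinh^2\ell\,d\ell\,du$, and applied \eqref{Eq:Crofton}. By \eqref{Eq:Area}, the right-hand side is at most $\kappa k/2$ for a universal $\kappa\ge1$.

It follows that, with positive probability, the average of $I_G$ over $G\in\calG$ is at most $\kappa k/2$. In that event, at least half of the surfaces have $I_G\le\kappa k$.
\end{proof}

\section{Conclusion of the proof}\label{Sec:Conclusion}

In both the thick and the thin part, we use the fact that brackets can be matched in only one way.

\begin{lemma}\label{Lem:Brackets}
Consider finitely many closed intervals in an oriented circle, with all endpoints distinct, any two of which are nested or disjoint. They are determined by the set of initial points and the set of terminal points.
\end{lemma}

\begin{proof}
Some initial point is immediately followed by a terminal point. These two belong to the same interval, since otherwise their intervals would overlap without being nested. Remove this interval and use induction.
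\end{proof}

\subsection{The thick part}

\begin{lemma}\label{Lem:Thick}
The surfaces in $\calM_k$ that are transverse to $W$ with weight at most $n$ can be divided into at most $(2^D(E+1))^n$ classes, so that any two in the same class agree on $W$ after a compactly supported ambient isotopy of one of them.
\end{lemma}

\begin{proof}
First record the number of points of $G$ on each edge. There are at most $(E+1)^n$ possibilities. Next, fix a vertex and a boundary orientation for each face. By Lemma~\ref{Lem:Discs}, $G$ meets the face in disjoint arcs. Each arc cuts off an interval of the boundary that misses the chosen vertex, and these intervals are nested or disjoint. Record which of their endpoints are initial. By Lemma~\ref{Lem:Size}, there are at most $Dn$ endpoints over all the faces, and hence at most $2^{Dn}$ possibilities.

Suppose that two surfaces have the same record. An isotopy makes them agree on the edges. By Lemma~\ref{Lem:Brackets}, their arcs then have the same pairs of endpoints, so a further isotopy makes them agree on the faces. In each 3-cell, they are now two systems of disjoint discs with the same boundary, by Lemma~\ref{Lem:Discs}, and such systems in a ball are isotopic relative to the boundary. At each stage, the isotopy extends over the adjacent cells of higher dimension to a compactly supported isotopy of $M$ that preserves every cell.
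\end{proof}

\subsection{The thin part}

The labelling in the next proof follows the count of annuli in \cite[Section~9]{LT}.

\begin{lemma}\label{Lem:Thin}
Let $G_0\in\calM_k$ be transverse to $\partial N$. The connected, properly embedded, $\pi_1$-injective surfaces that agree with $G_0$ near $N$ lie in at most $3^{6k}$ proper homotopy classes.
\end{lemma}

\begin{proof}
Let $S=G_0\cap N$, and let $G$ be such a surface. Call the components of $G\cap Q$ \emph{pieces}. A trivial curve of $\partial S$ bounds a disc in $G$. This disc contains no component of $S$, by Lemma~\ref{Lem:Curves}(1), and so it is a piece. Every other piece has non-empty compact boundary consisting of non-trivial curves. It is therefore $\pi_1$-injective in $G$, hence in $Q$, and so has abelian fundamental group. Thus it is a compact annulus, a M\"obius band or a half-open annulus. Half-open annuli occur only in cusps, since $G$ is proper. M\"obius bands occur only in tubes, since an essential simple curve on a torus is primitive.

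Let $Q_0$ be a component of $Q$, with boundary torus $T$. The non-trivial curves of $\partial S$ in $T$ are parallel, so we may fix a fibration of $T$ over an oriented circle in which they are fibres. As is well known, an incompressible compact annulus $A$ properly embedded in a solid torus or in $T\times[0,\infty)$ is boundary-parallel. That is, it cuts off a product region $R_A$ between $A$ and the annulus $R_A\cap T$. If the curves are longitudes of a tube, both sides of $A$ are product regions, and we take the one that misses a fixed point of $T-\partial S$.

For distinct compact annular pieces $A$ and $A'$ in $Q_0$, the regions $R_A$ and $R_{A'}$ are nested, are disjoint, or together cover $Q_0$. In the last case, $R_{A'}$ contains $Q_0-R_A$, and so the core of $A'$ generates $\pi_1(Q_0)$. The curves are then longitudes of a tube, and our choice of regions excludes this case. Hence the annuli $R_A\cap T$ project to intervals in the circle that are nested or disjoint.

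Label each non-trivial curve of $\partial S$ according to whether it projects to an initial point of one of these intervals, to a terminal point, or to neither. By Lemma~\ref{Lem:Curves}(2), there are at most $3^{6k}$ labellings. Suppose that $G$ and $G'$ give the same one. We show that their pieces are properly homotopic relative to $\partial S$.

By Lemma~\ref{Lem:Brackets}, their compact annular pieces are parallel to the same annuli in $\partial N$, and so are homotopic relative to their boundaries. Each remaining curve $c$ of $\partial S$ is the whole boundary of a piece $P$ of $G$ and of a piece $P'$ of $G'$. Both are discs if $c$ is trivial. Otherwise, both are M\"obius bands in a tube or both are half-open annuli in a cusp. Choose a homeomorphism $P\to P'$ fixing $c$ pointwise. It induces the same homomorphism $\pi_1(P)\to\pi_1(Q_0)$ as the inclusion, where $Q_0$ is the component containing $c$. This is because $c$ generates a finite-index subgroup of $\pi_1(P)$, and $\pi_1(Q_0)$ is free abelian. So the geodesic homotopy between their lifts to $\HH$ descends to a homotopy relative to $c$. It is proper because horoballs are convex.
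\end{proof}

\subsection{Disconnected surfaces}

The following fact is standard; compare \cite[Section~4]{Banks}, where the same argument is used for Seifert surfaces.

\begin{lemma}\label{Lem:Components}
An essential surface is determined up to isotopy by the isotopy classes of its components, listed with multiplicity.
\end{lemma}

\begin{proof}
By induction, it suffices to show that essential surfaces $H\sqcup F$ and $H\sqcup F'$ are isotopic when $F$ and $F'$ are connected and isotopic. Put $F$ and $F'$ in general position. Two isotopic essential surfaces in general position bound a product region $R$ (\cite[Proposition~5.4]{Waldhausen}, \cite[Proposition~4.8]{Sakuma}). This is a copy of $\Sigma\times[0,1]$, with $\Sigma$ connected and with the fibres over a possibly empty part of $\partial\Sigma$ collapsed to points, such that $R\cap F=\Sigma\times\{0\}$, $R\cap F'=\Sigma\times\{1\}$, and the rest of $\partial R$ lies in $\partial\overline M$.

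If $R$ misses $H$, push $F$ across $R$, keeping $H$ fixed. This either takes $F$ to $F'$ or reduces the number of components of $F\cap F'$, in which case we repeat the argument. Otherwise, $R$ contains some components of $H$. An incompressible surface of negative Euler characteristic in $\Sigma\times[0,1]$ that is connected and misses $\Sigma\times\{0,1\}$ is parallel to a level \cite[Corollary~3.2]{Waldhausen}. Since $H$ misses $F$, it follows that no fibre is collapsed. So $R$ is a copy of $F\times[0,1]$ in which $H\cap R$ is a union of levels, and sliding along $R$ takes $H\sqcup F$ to $H\sqcup F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $\calG\subset\calM_k$ be a finite family, no two members of which are properly homotopic. Take $\partial N$ transverse to all of them, and then choose $W$ using Proposition~\ref{Prop:Half}. At least half of the surfaces have weight at most $\kappa k$. Lemma~\ref{Lem:Thick} divides these into at most $(2^D(E+1))^{\kappa k}$ classes. The members of a class can all be isotoped to agree with one of them on $W$, which is a neighbourhood of $N$. So each class has at most $3^{6k}$ members, by Lemma~\ref{Lem:Thin}. With Lemma~\ref{Lem:Size}, this gives
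\[
|\calG|\le 2\cdot3^{6k}\left(\frac{2^DD\vol(M)}{v}\right)^{\kappa k}\le\beta^k,
\qquad\text{where }\ \beta=\left(\frac{2\cdot3^6\cdot2^DD\vol(M)}{v}\right)^{\kappa}.
\]
Note that $\beta\ge1$, since $\vol(M)\ge v$. As $\calG$ was arbitrary, $\calM_k$ contains at most $\beta^k$ proper homotopy classes. By Section~\ref{Sec:Minimal}, there are at most $\beta^k$ isotopy classes of connected essential surfaces with Euler characteristic at least $-k$.

We may assume that $\chi$ is a negative integer, since for $\chi\ge0$ there is nothing to count. The components of an essential surface with Euler characteristic at least $\chi$ have Euler characteristics $-k_1,\dots,-k_m$, where the $k_i$ are positive integers with sum at most $|\chi|$. There are at most $2^{|\chi|}$ such sequences. By Lemma~\ref{Lem:Components}, each accounts for at most $\beta^{k_1}\cdots\beta^{k_m}\le\beta^{|\chi|}$ isotopy classes. The total is at most $(2\beta)^{|\chi|}$, and so the theorem holds with $c_1=4\cdot3^6\cdot2^DD/v$ and $c_2=\kappa$.
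\end{proof}

\end{document}
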